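# A short proof of the Hölder estimate for the Arroyo–Parviainen tug-of-war game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arroyo and Parviainen introduced a tug-of-war game for the $p$-Laplacian and derived its asymptotic Hölder regularity, for $1<p<2$, from a discrete Krylov–Safonov theory. We give a short direct proof, which tests one inequality with three explicit couplings and uses only one-variable calculus. It covers every $1<p<\infty$, every exponent below one and every step size. We also obtain the Lipschitz endpoint, and give short proofs of existence, comparison and convergence.

## 1. Introduction

Let $N\ge2$ and $1<p<\infty$. For a unit vector $z\in\mathbb R^N$, let $\mu_z$ be the probability measure on the half-ball $\{h\in B_1: z\cdot h>0\}$ with density proportional to $(z\cdot h)^{p-2}$. For $\varepsilon>0$ put
$$
I^zu(x)=\int u(x+\varepsilon h)\,d\mu_z(h),\qquad
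Tu=\frac12\Big(\sup_{|z|=1}I^zu+\inf_{|z|=1}I^zu\Big).
$$
Let $\Omega$ be a bounded domain, $\Omega_\varepsilon$ its open $\varepsilon$-neighbourhood, and $f$ a bounded Borel function on $\Omega$. A *solution in $\Omega$* is a bounded Borel function $u$ on $\Omega_\varepsilon$ such that
$$
u=Tu+\varepsilon^2f\quad\text{in }\Omega. \tag{1}
$$

**Theorem 1.** *Let $1<p<\infty$ and $0<\gamma<1$. There is $C=C(N,p,\gamma)$ such that, for all $\varepsilon,R>0$, every solution in $B_R$ satisfies*
$$
|u(x)-u(y)|\le \frac{C}{R^\gamma}\Big(\sup_{B_R}|u|+R^2\sup_{B_R}|f|\Big)\big(|x-y|^\gamma+\varepsilon^\gamma\big),
\qquad x,y\in B_{R/2}.
$$

### Previous work

For $1<p<2$, some $\gamma>0$ and small $\varepsilon/R$, this is the main result of Arroyo and Parviainen [AP, Corollary 4.3]. Their proof, the only one I know for (1), checks two Pucci-type inequalities and applies the Krylov–Safonov theorem of Arroyo, Blanc and Parviainen [ABP1, ABP2]. That theorem rests on a discrete Alexandrov–Bakelman–Pucci estimate, a stopped Calderón–Zygmund decomposition and an iteration over level sets. This route is unavailable for $p>2$ [AP, Remark 4.2].

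For other tug-of-war games there is the coupling method of Luiro and Parviainen [LP], developed in [AHP, ALPR] and surveyed in [AMP]. It is related to the methods of Ishii–Lions [IL] and Lindvall–Rogers [LR], and gives a Lipschitz estimate for the game with orthogonal noise [ALPR]. These proofs expand a comparison function in $\mathbb R^{2N}$ and control a third-order remainder. At distances of order $\varepsilon$ they correct the comparison function by an annular step function. When the noise depends on the chosen direction, they also need estimates for the rotations that couple the noises. Peres and Wang [PW] recently gave a quantitative argument with such rotations for the limiting $p$-harmonic functions.

### What is new

From the coupling method I keep the doubling of variables, and the choice between pulling the two points together and reversing the opponent's move. Two observations remove the remaining machinery.

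1. **At short distances, exchange the two optimal directions.** The two steps then have the same law. Mineka's coupling [M] of this law with itself changes the distance by $0$ or $\pm d$, symmetrically. No step function is needed: the modulus used in the proof is the desired bound $|x-y|^\gamma+\varepsilon^\gamma$ itself.
2. **At long distances, use the mirror that exchanges the two optimal directions.** Then $x-y$ moves along one fixed line. The second derivative of a function of one variable replaces the matrix computations, the rotation estimates and the remainder estimate.

Section 2 is the complete proof of Theorem 1 and uses no cited result. Section 3 adds the case $\gamma=1$ and reproves the existence, comparison and convergence theorems of [AP]. To my knowledge, the range $p>2$ and the full range of exponents are new for (1).

## 2. Proof of Theorem 1

We use three properties of the measures, with constants $\kappa,\theta\in(0,1)$ depending only on $N$ and $p$.

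* **(P1)** An orthogonal map $Q$ carries $\mu_z$ to $\mu_{Qz}$.
* **(P2)** The mean of $\mu_z$ is $\kappa z$.
* **(P3)** On $B_{1/4}(z/2)$ the density of $\mu_z$ is at least $4\theta/|B_{1/8}|$.

The first is clear. The second holds because $\mu_z$ is symmetric about the axis $z$ and lives on $\{z\cdot h>0\}$. The third holds because $1/4<z\cdot h<3/4$ on that ball.

### The basic inequality

By scaling, assume that $R=1$ and $|u|,|f|\le1$ in $B_1$. Set
$$
\omega(0)=0,\qquad \omega(r)=r^\gamma+\varepsilon^\gamma\ \ (r>0),\qquad
\delta=\frac{1-\gamma}{32},\qquad K=\frac4{\kappa\delta}.
$$
Fix $x_0\in B_{1/2}$ and $L\ge32$, and let
$$
\Phi(x,y)=L\,\omega(|x-y|)+32|x-x_0|^2,\qquad
M=\sup_{x,y\in B_1}\big(u(x)-u(y)-\Phi(x,y)\big).
$$
We show that $M\le0$ if $L$ is large, depending only on $N,p,\gamma$. Taking $x=x_0$ then gives $u(x_0)-u(y)\le L\omega(|x_0-y|)$ for all $x_0,y\in B_{1/2}$, which is the theorem.

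Suppose that $M>0$, and fix $x,y\in B_1$ with
$$
u(x)-u(y)-\Phi(x,y)>\max\{0,\,M-\varepsilon^2\}. \tag{2}
$$
Then $x\ne y$. Write $x-y=te$ with $t>0$ and $|e|=1$. Since $\Phi(x,y)<2$, we have $|x-x_0|<1/4$ and $t,\varepsilon<1/8$. In particular, $B_\varepsilon(x)$ and $B_\varepsilon(y)$ lie in $B_1$.

Choose unit vectors $a,b$ with
$$
I^au(x)\ge\sup_zI^zu(x)-\varepsilon^2,\qquad I^bu(y)\le\inf_zI^zu(y)+\varepsilon^2 .
$$
Let $a',b'$ be **any** unit vectors. Let $X,Y$ be random vectors, with **any** joint law, such that
$$
X\sim\tfrac12(\mu_a+\mu_{a'}),\qquad Y\sim\tfrac12(\mu_b+\mu_{b'}).
$$
In (1), bound the infimum at $x$ above by $I^{a'}u(x)$, and the supremum at $y$ below by $I^{b'}u(y)$. This gives
$$
\begin{aligned}
u(x)-u(y)&\le \mathbb E\big[u(x+\varepsilon X)-u(y+\varepsilon Y)\big]+3\varepsilon^2\\
&\le M+\mathbb E\,\Phi(x+\varepsilon X,y+\varepsilon Y)+3\varepsilon^2 .
\end{aligned}
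$$
By (2), it follows that $\Phi(x,y)-\mathbb E\,\Phi(x+\varepsilon X,y+\varepsilon Y)\le4\varepsilon^2$. Define the *gain* of the pair $(X,Y)$ by
$$
G=\omega(t)-\mathbb E\,\omega\big(|te+\varepsilon(X-Y)|\big).
$$
Expanding the square in $\Phi$, we obtain
$$
LG\le64\,\varepsilon\,|x-x_0|\,|\mathbb EX|+36\,\varepsilon^2. \tag{3}
$$
In particular,
$$
LG\le21\varepsilon\ \text{ always},\qquad LG\le36\varepsilon^2\ \text{ if }\mathbb EX=0. \tag{4}
$$
We now make three choices of $(X,Y)$.

### Step 1. Exchanging the directions shows that $t>K\varepsilon$

Take $a'=b$ and $b'=a$, so that $X$ and $Y$ must both have law $\nu=\frac12(\mu_a+\mu_b)$. Let $d=\min\{t,\varepsilon/8\}$ and $\xi=de/\varepsilon$, and let $U$ be uniform on $B_{1/8}(a/2)$. By (P3),
$$
\nu=\theta\,\mathrm{law}(U)+\theta\,\mathrm{law}(U+\xi)+(1-2\theta)\nu'
$$
for a probability measure $\nu'$. Let $(X,Y)$ equal $(U,U+\xi)$ or $(U+\xi,U)$ with probability $\theta$ each. Otherwise let $X=Y$ have law $\nu'$. Both marginals are $\nu$, and
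$$
G=\theta\big[2\omega(t)-\omega(t+d)-\omega(t-d)\big]. \tag{5}
$$

If $t\le\varepsilon/8$, then $d=t$ and the bracket equals $(2-2^\gamma)t^\gamma+\varepsilon^\gamma\ge\varepsilon^\gamma$. If $\varepsilon/8<t\le K\varepsilon$, it equals $-d^2\omega''(\tau)$ for some $0<\tau<2K\varepsilon$, so it is at least $\gamma(1-\gamma)(\varepsilon/8)^2(2K\varepsilon)^{\gamma-2}$.

In both cases $G\ge c\varepsilon^\gamma\ge c\varepsilon$ with $c=c(N,p,\gamma)>0$. For $L>21/c$ this contradicts (4). Hence $t>K\varepsilon>4\varepsilon$.

### Step 2. Pulling the points together shows that $a-b$ is close to $2e$

Put $\sigma=1-\frac12(a-b)\cdot e\ge0$. Take $a'=-e$, $b'=e$, and $X,Y$ independent. By (P2), $e\cdot\mathbb E(X-Y)=-\kappa\sigma$. The new distance $r=|te+\varepsilon(X-Y)|$ satisfies
$$
r-t\le\frac{r^2-t^2}{2t}\le\varepsilon\,e\cdot(X-Y)+\frac{2\varepsilon^2}t .
$$
By concavity, $\omega(r)\le\omega(t)+\omega'(t)(r-t)$. Therefore
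$$
G\ge\varepsilon\,\omega'(t)\Big(\kappa\sigma-\frac{2\varepsilon}t\Big). \tag{6}
$$
Since $\omega'(t)\ge\gamma$, (4) gives $\kappa\sigma\le 2/K+21/(\gamma L)$. Hence $\sigma\le\delta$ once $L\ge42/(\gamma\kappa\delta)$.

### Step 3. Reflecting gives a contradiction

Let $n=(a-b)/|a-b|$. Since $2(1-\sigma)=(a-b)\cdot e\le|a-b|\le2$, we have
$$
n\cdot e\ge1-\sigma,\qquad n\cdot a=\tfrac12|a-b|\ge1-\sigma\ge\tfrac12 .
$$
The reflection $Qh=h-2(h\cdot n)n$ maps $a$ to $b$. By (P1) we may take $a'=-a$, $b'=-b$ and $Y=QX$. Then $\mathbb EX=0$ and $\varepsilon(X-Y)=Sn$, where $S=2\varepsilon X\cdot n$ satisfies $|S|\le2\varepsilon\le t/2$.

Put $r(s)=|te+sn|$ and $F(s)=\omega(r(s))$. By Jensen's inequality and (P2), $\mathbb E(X\cdot n)^2=\int(h\cdot n)^2d\mu_a\ge(\kappa\,a\cdot n)^2$. Thus
$$
G=F(0)-\mathbb EF(S),\qquad \mathbb ES=0,\qquad \mathbb ES^2\ge\kappa^2\varepsilon^2. \tag{7}
$$

We have $r(s)^2=(s+t\,n\cdot e)^2+\ell^2$, where $\ell^2=t^2(1-(n\cdot e)^2)\le2\sigma t^2$. With $q=\ell^2/r^2$, this gives $(r')^2=1-q$ and $r''=q/r$. Hence, for $|s|\le t/2$,
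$$
F''=(1-q)\,\omega''(r)+q\,\frac{\omega'(r)}r,\qquad \frac t2\le r\le\frac{3t}2,\qquad 0\le q\le8\sigma. \tag{8}
$$
Since $q\le8\delta=(1-\gamma)/4$ and $r<1$,
$$
F''=\gamma r^{\gamma-2}\big((2-\gamma)q-(1-\gamma)\big)\le-\tfrac12\gamma(1-\gamma).
$$
So $F(S)\le F(0)+F'(0)S-\frac14\gamma(1-\gamma)S^2$, and (7) yields $G\ge\frac14\gamma(1-\gamma)\kappa^2\varepsilon^2$. For large $L$ this contradicts the second inequality in (4). Therefore $M\le0$. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### The Lipschitz endpoint

As is usual in the Ishii–Lions method (compare [ALPR]), we repeat the argument with a second modulus, using the Hölder estimate to improve the localization.

**Theorem 2.** *Theorem 1 also holds for $\gamma=1$.*

*Proof.* Repeat Section 2 with $\omega(0)=0$ and $\omega(r)=2r-r^{9/8}+\varepsilon$ for $0<r<2$. On this interval
$$
\tfrac12(r+\varepsilon)\le\omega\le2(r+\varepsilon),\qquad \tfrac12\le\omega'\le2,\qquad \omega''=-\tfrac9{64}r^{-7/8}.
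$$
If $M>0$, we again have $|x-x_0|<1/4$, $t,\varepsilon<1/8$, and (3)–(5). Formula (6) holds once $t>4\varepsilon$, and (7)–(8) hold if also $\sigma\le1/2$. Below, $C$ depends only on $N$ and $p$, and $L$ is large.

By (2) and Theorem 1 in $B_{1/4}(x)$,
$$
32|x-x_0|^2<u(x)-u(y)\le C(t+\varepsilon)^{1/2}.
$$
If $t\le\varepsilon/8$, then (5) gives $G\ge\theta\varepsilon$, contradicting (4). So $\varepsilon<8t$, and (3) gives $LG\le C\varepsilon t^{1/4}$ for every choice of $(X,Y)$.

In (5) we now have $G\ge\varepsilon^2t^{-7/8}/C$. Hence $\varepsilon/t\le Ct^{1/8}/L<1/4$. Next, (6) gives $\sigma\le Ct^{1/8}/L\le1/16$. Finally, (8) gives
$$
F''\le-\frac3{64}t^{-7/8}+\frac{32\sigma}t\le\Big(-\frac3{64}+\frac CL\Big)t^{-7/8}\le-\frac1{32}.
$$
By (7), the reflected pair has $G\ge\kappa^2\varepsilon^2/64$, contradicting (4). ∎

### Existence and comparison

The next statement contains [AP, Theorems 3.7 and 3.8]. One contraction estimate proves both.

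**Theorem 3.** *For every bounded Borel function $g$ on $\Gamma=\Omega_\varepsilon\setminus\Omega$, there is a unique solution of (1) equal to $g$ on $\Gamma$. If two solutions satisfy $u\le v$ on $\Gamma$, then $u\le v$ in $\Omega$.*

*Proof.* For $x\in\Omega$ let
$$
E_x=\{h:\ \tfrac12<|h|<1,\ |x\cdot h|\le\varepsilon/16\}.
$$
On this set $|x+\varepsilon h|^2\ge|x|^2+\varepsilon^2/8$. We have $E_x=-E_x$, and $|E_x|\ge c_0>0$ uniformly in $x$, because $\Omega$ is bounded and $N\ge2$. Choose $\eta>0$ so that the slab $B_1\cap\{|z\cdot h|<\eta\}$ has measure at most $c_0/2$. Then $E_x\cap\{z\cdot h\ge\eta\}$ has measure at least $c_0/4$. Hence $\mu_z(E_x)\ge c>0$, uniformly in $x$ and $z$.

Choose $\lambda>0$ with $c\exp(\lambda\varepsilon^2/8)\ge2$. Then $w(x)=\exp(\lambda|x|^2)$ satisfies $I^zw\ge2w\ge w+1$ in $\Omega$. Put $A=1+\sup_{\Omega_\varepsilon}w$, $\psi=A-w$ and $k=1-1/A$. Then $1\le\psi\le A$ on $\Omega_\varepsilon$, and $I^z\psi\le\psi-1\le k\psi$ in $\Omega$ for every $z$. Consequently, for $m\ge0$,
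$$
u\le v+m\psi\ \text{ on }\Omega_\varepsilon\quad\Longrightarrow\quad Tu\le Tv+km\psi\ \text{ in }\Omega. \tag{9}
$$

If $u$ is bounded and Borel, each $I^zu$ is continuous in $\Omega$, being the convolution of a bounded function with an integrable one. So $Tu$ is the mean of two semicontinuous functions, and is Borel. Consider the map that sends $u$ to the function equal to $Tu+\varepsilon^2f$ in $\Omega$ and to $g$ on $\Gamma$. By (9), it is a contraction of the Banach space of bounded Borel functions with norm $\sup|u/\psi|$. It therefore has a unique fixed point.

For comparison, apply (9) with $m=\sup\big((u-v)_+/\psi\big)$. This gives $m\le km$, so $m=0$. ∎

### Convergence

Write $D_z\phi=\Delta\phi+(p-2)\langle D^2\phi\,z,z\rangle$. The normalized $p$-Laplacian $\Delta_p^N\phi$ is $D_z\phi$ with $z=\nabla\phi/|\nabla\phi|$.

We use the standard definition of viscosity solutions by semicontinuous envelopes, which is the one verified in the proof of [AP, Theorem 5.3]. A continuous $u$ is a supersolution of $\Delta_p^Nu=H$ if, whenever $\phi\in C^2$ and $u-\phi$ has a local minimum at $x_0$, we have $D_z\phi(x_0)\le H(x_0)$ for some unit vector $z$. This vector must be parallel to $\nabla\phi(x_0)$ if that gradient is nonzero. Subsolutions are defined symmetrically.

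**Theorem 4.** *Let $f\in C(\overline\Omega)$, and let $u_\varepsilon$ be uniformly bounded solutions of (1) along a sequence $\varepsilon\to0$. A subsequence converges locally uniformly to a locally Lipschitz viscosity solution of $\Delta_p^Nu=-2(N+p)f$.*

*Proof.* This is the usual argument [MPR, AP]. Choose a subsequence that converges on a countable dense set. By Theorem 2 it converges locally uniformly, and its limit $u$ is locally Lipschitz.

We first compute the second moments of $\mu_{e_1}$. The mixed ones vanish by symmetry. The integral of $\partial_i[(1-|h|^2)h_ih_1^{p-2}]$ over the half-ball is zero. With $m=\frac12\int(1-|h|^2)\,d\mu_{e_1}$, this says that
$$
\int h_1^2\,d\mu_{e_1}=(p-1)m,\qquad \int h_i^2\,d\mu_{e_1}=m\quad(i>1).
$$
Summing gives $1-2m=(N+p-2)m$, so $m=1/(N+p)$. Hence, for $\phi\in C^2$,
$$
I^z\phi=\phi+\varepsilon\kappa\,z\cdot\nabla\phi+\frac{\varepsilon^2}{2(N+p)}D_z\phi+o(\varepsilon^2), \tag{10}
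$$
uniformly in $z$ and locally uniformly in $x$.

Let $u-\phi$ have a local minimum at $x_0$. After subtracting $|x-x_0|^4$ from $\phi$, the minimum is strict on a small closed ball about $x_0$. Let $x_\varepsilon$ minimize $u_\varepsilon-\phi$ on that ball up to an error $\varepsilon^3$. Then $x_\varepsilon\to x_0$. Let $z_\varepsilon$ minimize $I^z\phi(x_\varepsilon)$ up to the same error. By (1) and the monotonicity of $T$, for small $\varepsilon$,
$$
\tfrac12\big(I^{z_\varepsilon}\phi+I^{-z_\varepsilon}\phi\big)(x_\varepsilon)
\le T\phi(x_\varepsilon)+\varepsilon^3
\le\phi(x_\varepsilon)-\varepsilon^2f(x_\varepsilon)+2\varepsilon^3 .
$$
Along a subsequence $z_\varepsilon\to z$, and (10) gives $D_z\phi(x_0)\le-2(N+p)f(x_0)$. If $\nabla\phi(x_0)\ne0$, the first-order term in (10) forces $z=-\nabla\phi(x_0)/|\nabla\phi(x_0)|$. Thus $u$ is a supersolution. The same argument for $-u_\varepsilon$ and $-f$ shows that it is a subsolution. ∎
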